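\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\z}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\tW}{\widetilde W}

\begin{document}
\title[Colored vertex models and generic representations]{Colored vertex models and Whittaker functions of all generic representations of $\GL_n$}
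\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any nonarchimedean local field. For every irreducible generic representation of $\GL_n(F)$, we compute the Whittaker functions of the vectors of a semisimple type at every group element. Each value is a product of partition functions of colored vertex models, multiplied by a factor that is constant on the Bernstein component. The models are those introduced by Brubaker, Buciumas, Bump and Gustafsson for the unramified principal series, and this answers for $\GL_n$ their question about other admissible representations. We deduce a Casselman-Shalika formula for arbitrary supercuspidal support. The main new ingredient describes how a maximal unipotent subgroup meets the groups attached to a semisimple character.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The spherical Whittaker function of $\GL_r$ over a nonarchimedean local field $F$ is a Schur polynomial times a deformed Weyl denominator \cite{Sh,CS}. By Tokuyama's identity it is also the partition function of a six-vertex model \cite{To,BBF}. Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG} refined this model by coloring its paths. They proved that the partition functions of the colored model are exactly the values of the Iwahori Whittaker functions, and that its R-matrix comes from $U_{\sqrt v}(\widehat{\mathfrak{gl}}(r|1))$.

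These results concern the unramified principal series. The introduction of \cite{BBBG} asks whether lattice models also describe the Whittaker functions of other admissible representations, supercuspidals in particular, and how far these models and their quantum groups reach in the representation theory of $p$-adic groups. We show that for $\GL_n$ they reach every generic representation. No new Boltzmann weights are required, and there is no condition on the depth or on the residual characteristic.

Let $G=\GL_n(F)$, let $q$ be the cardinality of the residue field, and let $\varpi_F$ be a uniformizer. Let $N$ be the lower triangular unipotent subgroup, with the character $\psi(u)=\psi_F(\sum u_{j+1,j})$, where $\psi_F\ne1$. Fix unitary supercuspidal representations $\pi_i$ of $\GL_{n_i}(F)$ for $1\leqslant i\leqslant k$, no two of which are unramified twists of each other, and positive integers $r_i$ with $\sum r_in_i=n$. Let $f_i$ be the number of unramified characters $\chi$ with $\pi_i\otimes\chi\circ\det\cong\pi_i$, and put $q_i=q^{f_i}$. For $z\in\CC^\times$ let $\pi_i(z)$ be the twist of $\pi_i$ by an unramified $\chi$ with $\chi(\varpi_F)^{f_i}=z^{-1}$. For $\z=(\z^{(1)},\dots,\z^{(k)})$ with $\z^{(i)}\in(\CC^\times)^{r_i}$ we form the normalized induced representation
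\[
I(\z)=\pi_1(z^{(1)}_1)\times\cdots\times\pi_1(z^{(1)}_{r_1})\times\cdots\times\pi_k(z^{(k)}_1)\times\cdots\times\pi_k(z^{(k)}_{r_k}).
\]
Every irreducible smooth representation of $G$ is a quotient of some such $I(\z)$.

The role of the Iwahori subgroup is played by a semisimple type $(J,\tau)$, a variant of the one in \cite{BK99}. It consists of a compact open subgroup and an irreducible representation of that subgroup, both independent of $\z$. The space $\Hom_J(\tau,I(\z))$ has a \emph{standard basis} $\Phi_w$ indexed by $W=\prod S_{r_i}$. If $\Omega_\z$ is a Whittaker functional on $I(\z)$, we obtain functions with values in the dual space $\tau^*$,
\[
\cW_w(\z;g):\ v\longmapsto\Omega_\z\bigl(g\,\Phi_w(v)\bigr).
\]
They are \emph{Whittaker functions of type $\tau$}, meaning that $\cW(ugj)=\psi(u)\,\cW(g)\circ\tau(j)$ for $u\in N$ and $j\in J$.

The colored system $\mathfrak S_{\z,\lambda,w,w'}$ is recalled in Section~\ref{sec:outline}. Its right boundary is given by a permutation $w$ and its top boundary by a pair $(\lambda,w')$. Let $\bb=(\lambda^{(i)},w'^{(i)})_{1\leqslant i\leqslant k}$ be a tuple of top boundary conditions, the $i$-th for a system with $r_i$ rows. For $w\in W$ put
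\[
Z_{\bb,w}(\z)=\prod_{i=1}^k q_i^{\ell(w'^{(i)})/2}\,
Z\bigl(\mathfrak S_{\z^{(i)},\lambda^{(i)},w^{(i)},w'^{(i)}}\bigr)\Big|_{v=q_i^{-1}}.
\]

\begin{maintheorem}\label{thm:A}
The double cosets in $N\backslash G/J$ that support a nonzero Whittaker function of type $\tau$ are in bijection with the tuples $\bb$. On each of them such a function is unique up to a scalar. One can choose these functions $\cB_\bb$ of norm one on $N\backslash G$, and normalize $\Omega_\z$, so that
\[
\cW_w(\z;g)=\sum_\bb Z_{\bb,w}(\z)\,\cB_\bb(g)
\]
for all $\z$, all $w\in W$ and all $g\in G$. For each $g$ at most one term is nonzero.
\end{maintheorem}

The functions $\cB_\bb$ depend on neither $\z$ nor $w$. One of them is given by a Whittaker functional of a finite general linear group, and the others are obtained from it by the finite sums \eqref{eq:Bd}. The supercuspidal representations enter the Boltzmann weights only through the integers $f_i$. Summing over $w$ forgets the colors and gives a Casselman-Shalika formula.

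\begin{maintheorem}\label{thm:B}
For a tuple $\lambda=(\lambda^{(i)})$ of dominant weights put $\cB_\lambda=\sum_{w'\in W}\prod_iq_i^{\ell(w'^{(i)})/2}\,\cB_{(\lambda,w')}$. Then, with $\rho=(r_i-1,\dots,1,0)$ in the $i$-th factor,
\[
\sum_{w\in W}\cW_w(\z;g)=\prod_{i=1}^k\Bigl((\z^{(i)})^\rho\prod_{a<b}\bigl(1-q_i^{-1}z^{(i)}_b/z^{(i)}_a\bigr)\Bigr)
\sum_\lambda\prod_{i=1}^k s_{\lambda^{(i)}}(\z^{(i)})\,\cB_\lambda(g).
\]
\end{maintheorem}

Along the way and as consequences, we also show that:
\begin{itemize}
\item a maximal unipotent subgroup on which $\psi$ agrees with a semisimple character always polarizes the associated Heisenberg group (Theorem~\ref{thm:count});
\item every Whittaker function of every irreducible generic representation of $G$, whatever its level, is a finite linear combination of translates of the functions in Theorem~\ref{thm:A} (Corollary~\ref{cor:all});
\item every discrete series representation has a Whittaker function given on all of $G$ by a geometric series in the functions $\cB_\bb$ (Corollary~\ref{cor:St}).
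\end{itemize}

Two extreme cases of Theorem~\ref{thm:A} were known. For unramified characters it is \cite[Theorem~7.2]{BBBG}, which we use. For a single supercuspidal representation it is the explicit Whittaker function of Bushnell and Henniart \cite{BH98} and Pa\v sk\=unas and Stevens \cite{PS}; see \cite{Gr} for recent applications. J.-L.~Kim gave combinatorial descriptions of Whittaker functions for certain other representations, as noted in \cite{BBBG}. Further explicit formulas with Iwahori or parahoric level appear in \cite{FFG,Ka}.

Chan and Savin \cite{ChS} proved that each Bernstein component of the Gelfand-Graev representation of $\GL_n$ is, as an abstract Hecke module, induced from the sign character; see \cite{MP} for principal series of other groups. Such an isomorphism does not by itself evaluate a Whittaker function at a group element. For that one must identify the vectors of the module that are supported on a single double coset. We show that they form its standard basis. We do not treat groups other than $\GL_n$.

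\section{Outline of the paper}\label{sec:outline}

We first recall the system $\mathfrak S_{\z,\lambda,w,w'}$ of \cite[Sections~6 and~7]{BBBG}. It has $r$ rows, numbered from the top, and row $a$ has parameter $z_a$. The column numbers decrease from left to right and end with $0$. A horizontal edge carries $+$ or one of the colors $1,\dots,r$, and a vertical edge carries a set $\Sigma$ of colors. The nonzero Boltzmann weights in row $a$ are as follows. Here $c<d$, and a color may be added to $\Sigma$ only if absent and removed only if present.
\[
\begin{array}{cccc|l}
\text{left}&\text{top}&\text{right}&\text{bottom}&\text{weight}\\\hline
+&\Sigma&+&\Sigma&(-v)^{|\Sigma|}\\
c&\Sigma&c&\Sigma&z_av^{|\Sigma_{>c}|}\\
+&\Sigma&c&\Sigma\setminus c&(-v)^{|\Sigma_{<c}|}v^{|\Sigma_{>c}|}\\
c&\Sigma&+&\Sigma\cup c&(1-v)z_a(-v)^{|\Sigma_{>c}|}\\
c&\Sigma&d&(\Sigma\cup c)\setminus d&(1-v)z_a(-v)^{|\Sigma_{>c}\cap\Sigma_{<d}|}v^{|\Sigma_{>d}|}
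\end{array}
\]
The left and bottom boundaries are uncolored. The right edge of row $a$ has color $r+1-w^{-1}(a)$, and the top edge of column $\lambda_a+r-a$ carries the color $r+1-w'^{-1}(a)$. A \emph{top boundary condition} is a pair $(\lambda,w')\in\ZZ^r\times S_r$ such that $\lambda_a-\lambda_{a+1}\geqslant0$ if $w'^{-1}(a)<w'^{-1}(a+1)$, and $\lambda_a-\lambda_{a+1}\geqslant-1$ otherwise. Adding $(1,\dots,1)$ to $\lambda$ multiplies the partition function $Z$ by $z_1\cdots z_r$, and we use this to define $Z$ when $\lambda$ has negative entries.

In the Iwahori case the double cosets $N\backslash G/J$ are indexed by the extended affine Weyl group. For a general type there are many more, and we do not parametrize them. Instead, in Section~\ref{sec:count} we prove by a dimension count that on every double coset the problem reduces to one about a finite general linear group.

In Section~\ref{sec:walls} we move the type in a family and obtain an action of an affine Hecke algebra by crossing walls. This method is that of \cite{HL,Da,AFMO}; we include proofs because we need the local structure at each wall. Section~\ref{sec:basis} constructs the standard basis. In Section~\ref{sec:cosets} we show that wall crossing carries functions supported on one double coset to functions of the same kind, and that all of them arise from a single one. Section~\ref{sec:lattice} compares the outcome with the Iwahori case and proves Theorems~\ref{thm:A} and~\ref{thm:B}.

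\section{Semisimple characters and unipotent subgroups}\label{sec:count}

We begin by stating what we use from the theory of types. A \emph{lattice function} in an $F$-vector space $V$ is a decreasing, left continuous family of lattices $\Lambda(t)$, $t\in\mathbb R$, with rational jumps and $\Lambda(t+1)=\varpi_F\Lambda(t)$. These are the lattice sequences of \cite{BK99}, rescaled to have period one. Put
\[
\mathfrak a_t=\{x\in\End_F(V)\mid x\Lambda(s)\subseteq\Lambda(s+t)\text{ for all }s\}.
\]
For any filtration, the index $t+$ denotes the union over $s>t$.

Let $E=F[\beta]=\prod E_j$ be a product of fields and let $V=\bigoplus V^{(j)}$ be an $E$-module, where we omit the factors that act as zero. We consider lattice functions that are direct sums of lattice functions on the $V^{(j)}$ satisfying $x\Lambda(t)=\Lambda(t+\operatorname{val}_Fx)$ for $x\in E_j^\times$. Put $B=\End_E(V)$ and $\mathfrak b_t=B\cap\mathfrak a_t$. When $\beta$ defines a semisimple stratum, set
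\begin{equation}\label{eq:Jt}
\fJ_t=\fJ_t(\beta)=\mathfrak b_t+\fJ_t(\gamma)\cap\mathfrak a_{t-k_0/2},\qquad \fJ^1_t=\fJ_t\cap\mathfrak a_{t+}.
\end{equation}
Here $k_0<0$ is the critical exponent of $\beta$, the element $\gamma$ is the next term in a defining sequence, and $\fJ_t=\mathfrak a_t$ if $\beta$ is scalar. For $t=0$ and $t=0+$ this is the usual recursive definition of $\fJ(\beta,\Lambda)$ and $\mathfrak H^1(\beta,\Lambda)$ in \cite[\S3.2]{St05}. Note that $\fJ_{t+1}=\varpi_F\fJ_t$, that $\fJ_{t+}\subseteq\fJ^1_t$, and that $\fJ_t/\fJ^1_t=\mathfrak b_t/\mathfrak b_{t+}$. We write
\[
J=\fJ_0^\times,\qquad J^1=1+\fJ^1_0,\qquad H=1+\fJ_{0+}.
\]
A semisimple character together with its transfers (a pss-character in \cite{KSS}) assigns to each $(V,\Lambda)$ a character $\theta$ of $H$, compatibly with isomorphisms. It has the following properties \cite[\S3]{St05}, \cite[\S5]{St08}, \cite[\S\S8, 9]{KSS}.

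\begin{itemize}
\item[(S1)] $\fJ_0$ is an order, and $\fJ^1_0$ and $\fJ_{0+}$ are ideals in it. The group $J$ normalizes $\theta$. The group $J^1/H$ is abelian and $\theta([x,y])$ is a nondegenerate pairing on it. Hence $J^1$ has a unique irreducible representation $\eta$ containing $\theta$.
\item[(S2)] If $(V,\Lambda)=\bigoplus(V_a,\Lambda_a)$ as $E$-modules, the defining sequence may be taken block diagonal. Thus $\fJ_t$ is the sum of its blocks $\fJ^{ab}_t\subset\Hom(V_b,V_a)$, and replacing each $\Lambda_a(\cdot)$ by $\Lambda_a(\cdot+y_a)$ replaces $\fJ^{ab}_t$ by $\fJ^{ab}_{t+y_a-y_b}$. The character $\theta$ is trivial on $1+\fJ^{ab}_{0+}$ for $a\ne b$. On the diagonal blocks it is the character attached to $(V_a,\Lambda_a)$, which is unchanged by translating $\Lambda_a$.
\end{itemize}
Filtering by powers of $\fJ_{0+}$ shows that $H$ is the product of the groups $1+\fJ^{ab}_{0+}$ taken in any order, with unique factorization and product Haar measure. The same holds for $J^1$.

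We call $\Lambda$ \emph{maximal} if $E$ acts through one field and the jumps of $\Lambda$ form one coset of its value group. Then $J/J^1\cong\GL_m(\mathfrak k)$, where $\mathfrak k$ is the residue field of that field, and $\eta$ has distinguished extensions $\kappa$ to $J$, the $\beta$-extensions. Two of them differ by a character of the determinant.

\begin{itemize}
\item[(S3)] Let $\Lambda$ be maximal and let $\sigma$ be an irreducible cuspidal representation of $J/J^1$. Then $\kappa\otimes\sigma$ extends to $E^\times J$, and each extension induces a supercuspidal representation $\pi$ containing $\kappa\otimes\sigma$ once. The irreducible representations containing $\kappa\otimes\sigma$ are the unramified twists of $\pi$. If $f$ unramified twists fix $\pi$, then $q^f=|\mathfrak k|^m$ \cite[Chapter~6]{BK93}.
\item[(S4)] Let $\Lambda$ be maximal, decomposed as in (S2), and let $MU$ be a parabolic subgroup with $M=\prod\GL(V_a)$. Then $U\cap J$ acts trivially on the $U\cap J^1$-fixed vectors of $\kappa$. The group $M\cap J$ acts on them by a tensor product of $\beta$-extensions, whose isomorphism class is independent of $U$ \cite[\S5]{SZ}, \cite[\S5]{SS}.
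\item[(S5)] Given $\pi_1,\dots,\pi_k$, there is a single pss-character such that each $\pi_i$ arises as in (S3) from some maximal $(V_i,\Lambda_i)$ and some $\tau_i=\kappa_i\otimes\sigma_i$ \cite[Chapter~8]{BK93}, \cite[\S7]{Da}, \cite[\S12]{KSS}. Depth zero corresponds to a zero component of $\beta$.
\end{itemize}

Now let $(V,\Lambda)$ be arbitrary, with $\dim_FV=n$, and put $S_t=\fJ^1_t/\fJ_{t+}$.

\begin{lemma}\label{lem:pairing}
If $x\in\fJ^1_t$ and $y\in\fJ^1_{-t}$, then $xy$ and $yx$ lie in $\fJ_{0+}$, and
\[
(x,y)\longmapsto\theta(1+xy)\,\theta(1+yx)^{-1}
\]
is a perfect pairing of $S_t$ with $S_{-t}$. In the situation of \textup{(S2)} it restricts to a perfect pairing of the blocks $S^{ab}_t$ and $S^{ba}_{-t}$.
\end{lemma}

\begin{proof}
We may assume that $t$ is rational. Consider $V\oplus V$ with the lattice function $\Lambda(\cdot+t)\oplus\Lambda$. Its group $J^1$ contains $u=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $u'=\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$, and
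\[
u'^{-1}uu'u^{-1}=\begin{pmatrix}1&0\\ *&1\end{pmatrix}\begin{pmatrix}1+xy&0\\0&(1+yx)^{-1}\end{pmatrix}\begin{pmatrix}1&*\\0&1\end{pmatrix}.
\]
This commutator lies in $H$, hence so does each factor. By (S2), our pairing is therefore the commutator pairing of $u$ and $u'$. Each off-diagonal block is orthogonal to itself and to the diagonal blocks, because those commutators stay in that block. So the two off-diagonal blocks are in perfect duality by (S1).

For the last assertion, let $x$ be in block $(a,b)$ and $y$ in a block other than $(b,a)$. Each of $xy$ and $yx$ is zero or lies in one off-diagonal block, so $x$ and $y$ are orthogonal.
\end{proof}

\begin{theorem}\label{thm:count}
Let $N'=1+\fn$ be any maximal unipotent subgroup of $\GL(V)$, and let $\psi'$ be a character of $N'$ trivial on $1+\fn^2$. Suppose that $\psi'=\theta$ on $N'\cap H$. Then the image of $N'\cap J^1$ in $J^1/H$ is Lagrangian, and the image of $N'\cap J$ in $J/J^1$ is a maximal unipotent subgroup.
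\end{theorem}

\begin{proof}
We treat all degrees $t$ at once. Let $\mathfrak X_t\subseteq S_t$ be the image of $\fn\cap\fJ^1_t$, and let $\mathfrak Y_t\subseteq\mathfrak b_t/\mathfrak b_{t+}$ be the image of $\fn\cap\fJ_t$. Below, sums are over $t\in\mathbb R/\ZZ$ and dimensions of graded pieces are over the residue field of $F$. Since $\fJ_{t+1}=\varpi_F\fJ_t$,
\begin{equation}\label{eq:total}
\sum\dim\mathfrak X_t+\sum\dim\mathfrak Y_t=\frac{n^2-n}2,\qquad\sum\dim S_t=n^2-\dim_FB.
\end{equation}

If $x\in\fn\cap\fJ^1_t$ and $y\in\fn\cap\fJ^1_{-t}$, then $1+xy$ and $1+yx$ lie in $(1+\fn^2)\cap H$, where $\theta$ is trivial. By Lemma~\ref{lem:pairing} we get $\dim\mathfrak X_t+\dim\mathfrak X_{-t}\leqslant\dim S_t$. Thus
\begin{equation}\label{eq:X}
\sum\dim\mathfrak X_t\leqslant\frac{n^2-\dim_FB}2.
\end{equation}

Next consider $\mathfrak Y=\bigoplus_{t\in\mathbb R}\mathfrak Y_t$ inside the associated graded algebra $\gr B=\End_{\gr E}(\gr V)$. A product of $n$ elements of $\mathfrak Y$ vanishes, since $\fn^n=0$. The subspaces of $\gr V$ killed by $\mathfrak Y,\mathfrak Y^2,\dots$ therefore form an exhaustive chain of graded $\gr E$-submodules. Each $\gr E_j$ is a graded field, so we may choose homogeneous bases of the $\gr V^{(j)}$ adapted to this chain. Then $\mathfrak Y$ lies in the graded algebra $\mathfrak u$ of strictly triangular matrices. With $m_j=\dim_{E_j}V^{(j)}$ this gives
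\begin{equation}\label{eq:Y}
\sum\dim\mathfrak Y_t\leqslant\sum\dim\mathfrak u_t=\sum_j[E_j:F]\frac{m_j(m_j-1)}2=\frac{\dim_FB-n}2.
\end{equation}

By \eqref{eq:total}, both \eqref{eq:X} and \eqref{eq:Y} are equalities, and so equality holds in every degree. In degree zero, $\mathfrak Y_0=\mathfrak u_0$ is the second assertion. Also $|\mathfrak X_0|^2=|J^1/H|$, and $\mathfrak X_0$ is isotropic because $\psi'$ kills commutators. This is the first assertion.
\end{proof}

\begin{corollary}\label{cor:reduce}
Let $\kappa$ be any extension of $\eta$ to $J$, and let $N'$ and $\psi'$ be as in the first sentence of the theorem. If $\psi'\ne\theta$ on $N'\cap H$, then $\Hom_{N'\cap J}(\kappa\otimes\Sigma,\psi')=0$ for every representation $\Sigma$ of $J/J^1$. Otherwise there are a maximal unipotent subgroup $\bar N$ of $J/J^1$ and a character $\chi$ of $\bar N$ such that, functorially in $\Sigma$,
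\[
\Hom_{N'\cap J}(\kappa\otimes\Sigma,\psi')\cong\Hom_{\bar N}(\Sigma,\chi).
\]
\end{corollary}

\begin{proof}
The first case is clear. In the second, Theorem~\ref{thm:count} shows that $\eta$ is induced from the character $\psi'\theta$ of $(N'\cap J^1)H$. So the $(N'\cap J^1,\psi')$-coinvariants of $\kappa$ form a line. The group $N'\cap J$ acts on this line by $\psi'\chi^{-1}$, for a character $\chi$ of its image $\bar N$.
\end{proof}

We combine this with three facts about finite general linear groups \cite{Ge,HL,SiZ}. For irreducible cuspidal $\sigma$, the space $\Hom_{\bar N}(\sigma,\chi)$ is a line if $\chi$ is nondegenerate and is zero otherwise. For nondegenerate $\chi$ it is still a line when $\sigma$ is replaced by the parabolic induction of an irreducible cuspidal representation. Finally, $\sigma\times\sigma'$ is irreducible for inequivalent cuspidals, while for $\sigma$ on $\GL_m(\mathfrak k)$ the representation $\sigma\times\sigma$ has two constituents, the generic one having $|\mathfrak k|^m$ times the dimension of the other.

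\section{Wall crossing and the Hecke algebra}\label{sec:walls}

Choose data as in (S5), translating each $\Lambda_i$ so that it jumps at $0$. Put $r=\sum r_i$ and write $F^n=V_1\oplus\dots\oplus V_r$ with $r_i$ consecutive identical copies of the data for $\pi_i$. From now on the subscripts $a,b$ refer to these summands. We order the $\pi_i$ so that summands with the same field factor of $E$ are consecutive. This does not change $I(\z)$, since supercuspidals that are not unramified twists of each other commute under $\times$ \cite{BZ}.

Let $P=MU$ be the upper block triangular parabolic subgroup, and let $U^-\subseteq N$ be opposite to $U$. Put $J_M=\prod J_a$ and $\tau_M=\bigotimes\tau_a$. Let $\varpi_a$ be a uniformizer of the field acting on $V_a$, the same for identical copies, and let $e_a$ be its ramification index. For $\lambda\in\ZZ^r$ put $\varpi^\lambda=(\varpi_a^{\lambda_a})\in M$.

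The group $\tW=W\ltimes\ZZ^r$ embeds in $B^\times$, with $W$ permuting identical summands. We extend $\tau_M$ to a unitary representation $\tilde\tau$ of $\tW\ltimes J_M$. Here $\varpi_a$ acts through the extension in (S3) that induces the given supercuspidal, and $S_{r_i}$ permutes tensor factors. We may twist the action of $S_{r_i}$ by its sign character, and we will settle this choice in Proposition~\ref{prop:hecke}.

For $y\in\mathbb Q^r$ let $J_y,J^1_y,H_y,\theta_y,\eta_y$ be attached to $\Lambda_y=\bigoplus\Lambda_a(\cdot+y_a)$. Let $e_y$ be the idempotent projecting onto the $(H_y,\theta_y)$-isotypic vectors. The group $\tW$ acts on the points $y$ by $w\Lambda_y=\Lambda_{wy}$.

A \emph{wall} is a hyperplane $y_a-y_b=t$ with $a\ne b$ and $\fJ^{ab}_t\ne\fJ^{ab}_{t+}$. Its \emph{index} is $[\fJ^{ab}_t:\fJ^{ab}_{t+}]$. This is unchanged on replacing $(a,b,t)$ by $(b,a,-t)$, by Lemma~\ref{lem:pairing} and the same symmetry for $\mathfrak b_t/\mathfrak b_{t+}$. A wall is \emph{essential} if $V_a$ and $V_b$ belong to the same $\pi_i$ and $t\in e_a^{-1}\ZZ$. The essential walls are the reflecting hyperplanes of $\tW$.

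A point on no wall is \emph{generic}. If $y$ is generic then $J_y=J_MH_y$, and we define $\tau_y(jh)=\tau_M(j)\theta_y(h)$. For a smooth representation $\Pi$ of $G$ put
\[
\Pi_y=\Hom_{J_y}(\tau_y,\Pi)=\Hom_{J_M}(\tau_M,e_y\Pi).
\]
Let $c(y,y')$ be the product of the indices of the walls separating $y$ and $y'$. We define
\begin{gather*}
\Theta_{y'y}:\Pi_y\to\Pi_{y'},\quad\Phi\mapsto c(y,y')^{1/2}e_{y'}\Phi,\\
w:\Pi_y\to\Pi_{wy},\quad\Phi\mapsto\Pi(w)\,\Phi\,\tilde\tau(w)^{-1}\qquad(w\in\tW).
\end{gather*}

Choose a point $x_0$ whose coordinates agree on summands with the same field factor of $E$, and which lies on no wall involving two different factors. It is fixed by $W$. Let $y_0$ be generic and close to $x_0$, with $y_0-x_0$ strictly decreasing. \emph{The type of the introduction is $(J,\tau)=(J_{y_0},\tau_{y_0})$.}

\begin{lemma}\label{lem:induce}
Let $x$ be $x_0$ or a point on exactly one wall, and let $y$ be generic and close to $x$. Put $\bar G=J_x/J^1_x$. The image of $J_y$ in $\bar G$ is a parabolic subgroup $\bar P$. There are an extension $\kappa$ of $\eta_x$ to $J_x$ and an irreducible cuspidal representation $\sigma$ of the Levi factor of $\bar P$ such that
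\begin{equation}\label{eq:xi}
\Ind_{J_y}^{J_yJ^1_x}\tau_y\cong\kappa\otimes\sigma,\qquad\xi_y:=\Ind_{J_y}^{J_x}\tau_y\cong\kappa\otimes\Ind_{\bar P}^{\bar G}\sigma.
\end{equation}
If $x$ lies on exactly one wall, then $\xi_y$ is reducible if and only if the wall is essential.
\end{lemma}

\begin{proof}
By (S2) and left continuity, $J_y=H_x(J_x\cap P')$, where $P'$ is the parabolic subgroup with Levi factor $M$ determined by the order of the coordinates of $y-x$. This gives the statement on $\bar P$. Lemma~\ref{lem:pairing} gives $\dim\eta_x=[J_yJ^1_x:J_y]\dim\eta_y$.

Suppose first that $\bar P=\bar G$. Write $\tau_y=\kappa_y\otimes\sigma$ using (S5), and take $\kappa=\Ind_{J_y}^{J_x}\kappa_y$. It is $\theta_x$-isotypic and has dimension $\dim\eta_x$, so it extends $\eta_x$. Then $\xi_y=\kappa\otimes\sigma$ is irreducible, and $x$ lies on no essential wall.

Otherwise let $L\supseteq M$ be obtained by merging $V_a$ and $V_b$ whenever the $(a,b)$ block of $\mathfrak b_0/\mathfrak b_{0+}$ at $x$ is nonzero. Then $\Lambda_x$ is maximal on each factor of $L$, and $J_x=(J_x\cap L)H_x$. Let $\kappa$ be a tensor product of $\beta$-extensions on $J_x\cap L$, extended by $\theta_x$. By (S4) it determines a tensor product $\kappa_M$ of $\beta$-extensions on $J_M$. Write $\tau_M=\kappa_M\otimes\sigma$ with $\sigma$ cuspidal. The representation $\kappa\otimes\sigma$ of $J_yJ^1_x$ is irreducible, contains $\tau_y$ by (S4), and has the dimension of the induced representation. This proves \eqref{eq:xi}.

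On a single wall, $\xi_y$ is reducible exactly when some $s\in\mathfrak b_0^\times$ interchanges $V_a$ and $V_b$ and fixes the class of $\sigma$. Such an $s$ fixes the class of $\kappa_M$, by the independence of $U$ in (S4). So the condition is that $s$ fixes the class of $\tau_M$. By (S3) this forces $V_a$ and $V_b$ to belong to the same $\pi_i$, and then the wall is essential. Conversely, the reflection in an essential wall is such an $s$.
\end{proof}

For $w\in\tW$ let $\ell(w)$ be the number of essential walls separating $y_0$ and $wy_0$, and let $q_w$ be the product of the corresponding $q_i$. Thus $\tW$ is the product of the extended affine Weyl groups of the $\GL_{r_i}$, with its usual length. Let $\cH$ be its affine Hecke algebra. It has generators $T_w$ and relations
\[
T_wT_{w'}=T_{ww'}\ \text{ if }\ \ell(ww')=\ell(w)+\ell(w'),\qquad(T_s-q_s)(T_s+1)=0\ \text{ for simple }s.
\]

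\begin{proposition}\label{prop:hecke}
All $\Theta_{y'y}$ are invertible, and
\begin{equation}\label{eq:compose}
\Theta_{y''y'}\Theta_{y'y}=\Theta_{y''y}
\end{equation}
provided that no essential wall separates $y'$ from both $y$ and $y''$. For a suitable choice of the sign twists in $\tilde\tau$, the operators $T_w=q_w^{1/2}\,\Theta_{y_0,wy_0}\circ w$ define an action of $\cH$ on $\Pi_{y_0}$, for every $\Pi$.
\end{proposition}

\begin{proof}
Suppose first that no wall at all separates $y'$ from both $y$ and $y''$. Then each block subgroup of $H_{y'}$ lies in $H_y$ or in $H_{y''}$. Factoring $e_{y'}$ in a suitable order gives $e_{y''}e_{y'}e_y=e_{y''}e_y$, and \eqref{eq:compose} follows.

Now let $y,y'$ be on the two sides of a point $x$ lying on one wall, of index $c$. We have $\Pi_y=\Hom_{J_x}(\xi_y,\Pi)$, and $\Theta_{yy'}\Theta_{y'y}$ is induced by an endomorphism of $\xi_y$. On the subspace $\tau_y\subset\xi_y$, the operator $e_{y'}$ averages over $c$ distinct cosets of $J_y$, one of which is trivial. So the component of this endomorphism on the identity coset is $1$. If the wall is inessential then $\xi_y$ is irreducible, and $\Theta_{yy'}\Theta_{y'y}=1$.

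Suppose that the wall is essential, with reflection $s$, and take $y'=sy$. Then $R=\Theta_{y,sy}\circ s$ comes from a nonzero endomorphism of $\xi_y$ supported on $J_ysJ_y$, which has trace zero. The endomorphism algebra has basis $1,R$, and $R^2=\Theta_{yy'}\Theta_{y'y}$ has identity component $1$. Let $\alpha$ and $\alpha'$ be the eigenvalues on the smaller and on the generic constituent. Then $\alpha\alpha'=-1$ and $\alpha+q_i\alpha'=0$. Hence
\begin{equation}\label{eq:eigen}
q_i^{1/2}\alpha=\epsilon q_i,\qquad q_i^{1/2}\alpha'=-\epsilon,\qquad\epsilon=\pm1.
\end{equation}
In particular all $\Theta_{y'y}$ are invertible.

To prove \eqref{eq:compose} in general we move from $y'$ to $y''$ one wall at a time, so we may assume that a single wall separates them. If it does not separate $y$ from $y'$, the first paragraph applies. Otherwise it is inessential, the first paragraph gives $\Theta_{y'y}=\Theta_{y'y''}\Theta_{y''y}$, and we multiply by $\Theta_{y''y'}$.

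The first relation of $\cH$ follows from \eqref{eq:compose}. For a simple reflection $s$, choose $y$ next to its wall and in the alcove of $y_0$. Then
\begin{equation}\label{eq:conj}
T_s=\Theta_{yy_0}^{-1}\,(q_s^{1/2}R)\,\Theta_{yy_0}.
\end{equation}
The simple reflections in the $i$-th factor are conjugate under elements of length zero, so they have the same sign $\epsilon$ in \eqref{eq:eigen}. Twisting $\tilde\tau$ by the sign character of $S_{r_i}$ changes this sign. We choose $\epsilon=1$.
\end{proof}

We will use Bernstein's presentation of $\cH$ \cite{Lu}. There is a homomorphism $\lambda\mapsto X^\lambda$ from $\ZZ^r$ to $\cH^\times$ with $X^\lambda=q_{\varpi^{-\lambda}}^{-1/2}T_{\varpi^{-\lambda}}$ when $\lambda$ is dominant in each factor. The $T_wX^\lambda$ with $w\in W$ and $\lambda\in\ZZ^r$ form a basis of $\cH$.

\section{The standard basis}\label{sec:basis}

Call $\lambda\in\ZZ^r$ \emph{contracting} if $\lambda_1/e_1\geqslant\dots\geqslant\lambda_r/e_r$, and \emph{deep} if in addition all successive differences are sufficiently large. Passing from $y$ to $\varpi^{-\lambda}y$ with $\lambda$ contracting shrinks $U^-\cap H_y$ and enlarges $U\cap H_y$. The contracting weights generate $\ZZ^r$.

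\begin{lemma}\label{lem:jacquet}
The map $\Pi_y\to\Hom_{J_M}(\tau_M,\Pi_U)$ to the Jacquet module is injective. If its target is nonzero, so is $\Pi_y$.
\end{lemma}

\begin{proof}
Let $y'=\varpi^{-\lambda}y$ with $\lambda$ deep. On $\Pi_y$ the operator $e_{y'}$ is averaging over the large subgroup $U\cap H_{y'}$ of $U$. It therefore kills any given element of the kernel, which must vanish since $\Theta_{y'y}$ is invertible.

Conversely, lift a nonzero element of the target to a $J_M$-map $\Phi:\tau_M\to\Pi$. For $\lambda$ deep, $U^-\cap H_{y'}$ fixes its image. Then $e_{y'}\Phi\in\Pi_{y'}$ has the same image in $\Pi_U$ as $\Phi$. So $\Pi_{y'}\neq0$, and $\Pi_y\cong\Pi_{y'}$.
\end{proof}

Let $\tilde J_M=\ZZ^r\ltimes J_M$, and let $\tilde\tau_\z$ be the twist of $\tilde\tau|_{\tilde J_M}$ by $\varpi^{-\lambda}\mapsto\z^\lambda$. Then $I(\z)$ is induced from the representation $\pi_\z=\cInd_{\tilde J_M}^M\tilde\tau_\z$ of $M$, and we regard $\tau_M$ as a subspace of $\pi_\z$.

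By Mackey theory and uniqueness of Whittaker models, exactly one double coset in $(N\cap M)\backslash M/\tilde J_M$ supports nonzero functions that transform by $\psi$ on the left and by $\tau_M$ on the right. Conjugating the data on each $V_i$, we may assume that it is the identity coset. Fix a nonzero $\omega\in\Hom_{N\cap J_M}(\tau_M,\psi)$, and let $\omega_\z$ be the Whittaker functional on $\pi_\z$ extending it. For every $\z$, the Whittaker functionals on $I(\z)$ form a line. It is spanned by the unique one for which
\[
\Omega_\z(f)=\int_{U^-}\omega_\z(f(u))\,\psi(u)^{-1}\,du
\]
when $f$ is supported in $PU^-$ \cite{Ro,CS}. We use this normalization until Section~\ref{sec:lattice}.

For generic $y$, let $\Phi^y\in I(\z)_y$ send $v$ to the function supported on $PJ_y=P(U^-\cap H_y)$ that equals $v$ on $U^-\cap H_y$. The \emph{standard basis} is
\[
\Phi_1=\Phi^{y_0},\qquad\Phi_w=T_w^{-1}\Phi_1\quad(w\in W).
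\]

\begin{proposition}\label{prop:basis}
For every $\z$, the $\Phi_w$ form a basis of $\Hom_J(\tau,I(\z))$, and $\Phi_w$ is supported on $PwJ$. Moreover $X^\lambda\Phi_1=\z^\lambda\Phi_1$ for all $\lambda\in\ZZ^r$.
\end{proposition}

\begin{proof}
Suppose that $U^-\cap H_y\subseteq H_{y_0}$ and $U\cap H_{y_0}\subseteq H_y$. Then $e_{y_0}$ acts on $\Phi^y$ by averaging over $U^-\cap H_{y_0}$, so
\begin{equation}\label{eq:spread}
\Theta_{y_0y}\Phi^y=c(y,y_0)^{-1/2}\Phi_1.
\end{equation}
This applies to $y=\varpi^{-\lambda}y_0$ with $\lambda$ contracting. Here $\varpi^{-\lambda}\Phi_1=\delta_P^{1/2}(\varpi^{-\lambda})\z^\lambda\Phi^y$ and $c(y,y_0)=\delta_P(\varpi^{-\lambda})$, which gives the last assertion.

It also applies to $y=wy_0$ with $w\in W$, by the choice of $y_0$, and gives
\begin{equation}\label{eq:Phiw}
\Phi_w=\bigl(c(wy_0,y_0)/q_w\bigr)^{1/2}\,w^{-1}\Phi^{wy_0}.
\end{equation}
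So $\Phi_w$ is nonzero and supported on $PwJ$. These double cosets are distinct, as one sees by intersecting with $J_{x_0}$ and using the Bruhat decomposition of $J_{x_0}/J^1_{x_0}$. Hence the $\Phi_w$ are independent.

By the geometric lemma \cite{BZ} and (S3), the representation $\tau_M$ occurs $|W|$ times in $I(\z)_U$. Lemma~\ref{lem:jacquet} now shows that the $\Phi_w$ span.
\end{proof}

Fix $\mu_0$ so that $\psi$ is trivial on $\varpi^{-\mu_0}(U^-\cap J)\varpi^{\mu_0}$. The definition of $\Omega_\z$ gives
\begin{equation}\label{eq:ground}
\cW_1(\z;\varpi^{-\mu_0})=C\,\z^{\mu_0}\,\omega\circ\tilde\tau(\varpi^{-\mu_0}),
\end{equation}
with $C>0$ independent of $\z$. This is the only Whittaker integral that we need to evaluate.

\section{Whittaker functions supported on one double coset}\label{sec:cosets}

We apply Section~\ref{sec:walls} to $\Ind_N^G\psi$ and $\Gamma=\cInd_N^G\psi$. For generic $y$, the space $(\Ind_N^G\psi)_y$ consists of the Whittaker functions of type $\tau_y$. The subspace $\Gamma_y$ consists of those supported on finitely many double cosets.

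Write $N^g=g^{-1}Ng$ and $\psi^g(u)=\psi(gug^{-1})$. The functions supported on $NgJ_y$ form the space $\Hom_{N^g\cap J_y}(\tau_y,\psi^g)$. Since $\tau_y=\kappa_y\otimes\sigma$ with $\sigma$ cuspidal, Corollary~\ref{cor:reduce} shows that \emph{this space has dimension at most one}. When it is nonzero we call it a \emph{coset line}. Thus $\Gamma_y$ is the direct sum of the coset lines.

Integration over $N\backslash G$ gives a Hermitian pairing $\langle\cW,\phi\rangle$ between Whittaker functions $\cW$ of type $\tau$ and functions $\phi\in\Gamma_{y_0}$. Distinct coset lines are orthogonal. The adjoint of $T_w$ is $T_{w^{-1}}$, because $\tilde\tau$ is unitary and the $e_y$ are self-adjoint.

\begin{proposition}\label{prop:rankone}
If $\ell(w)=0$, then $T_w$ permutes the coset lines in $\Gamma_{y_0}$. If $s$ is a simple reflection, the coset lines are partitioned into singletons, on which $T_s=-1$, and ordered pairs, in which $T_s$ maps the first line onto the second.
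\end{proposition}

\begin{proof}
Let $x$ lie on exactly one wall, with $y,y'$ on its two sides. The operator $\Theta_{y'y}$ preserves the property of being supported on $NgJ_x$, and so does $R$ if the wall is essential. By Frobenius reciprocity, Lemma~\ref{lem:induce} and Corollary~\ref{cor:reduce}, the functions in $\Gamma_y$ with this support form either the zero space or
\begin{equation}\label{eq:local}
\Hom_{N^g\cap J_x}(\xi_y,\psi^g)\cong\Hom_{\bar N}\bigl(\Ind_{\bar P}^{\bar G}\sigma,\chi\bigr).
\end{equation}
By the first isomorphism in \eqref{eq:xi}, this respects supports in $\bar P\backslash\bar G/\bar N$. The space is a direct sum of coset lines, and we may assume that it is nonzero.

If $\chi$ is nondegenerate, then \eqref{eq:local} is one line, which comes from the generic constituent. For an inessential wall, $\Theta_{y'y}$ maps it to the corresponding line for $y'$. For the wall of a simple reflection, $q_s^{1/2}R$ acts on it by $-1$, by \eqref{eq:eigen}.

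If $\chi$ is degenerate, it is trivial on the unipotent radical of a maximal parabolic subgroup $\bar Q\supseteq\bar N$. Since $\sigma$ is cuspidal, $\bar P\ne\bar G$. The Jacquet module of $\Ind_{\bar P}^{\bar G}\sigma$ along $\bar Q$ is a direct sum of at most two irreducible cuspidal terms, coming from distinct double cosets in $\bar P\backslash\bar G/\bar Q$. Each term contributes at most one line to \eqref{eq:local}. These lines have disjoint supports, so they are the coset lines.

For an inessential wall the terms are inequivalent. We may use the same $\kappa$ for $y$ and $y'$, so $\Theta_{y'y}$ comes from an isomorphism of $\bar G$-modules. It therefore matches the terms, and hence the coset lines.

For an essential wall there are two isomorphic terms, and so two lines. One comes from the double coset $\bar Ph$ with $h^{-1}\bar Ph=\bar Q$, and the other from $\bar Ps\bar Ph$. The operator $R$ is invertible and supported on $\bar Ps\bar P$, so it maps the first line onto the second.

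Finally, any $w\in\tW$ takes coset lines for $y$ to coset lines for $wy$. If $\ell(w)=0$, then only inessential walls separate $wy_0$ and $y_0$, which proves the first assertion. The second follows from \eqref{eq:conj}.
\end{proof}

Consider the equivalence relation on coset lines generated by these permutations and pairs. The span of an equivalence class is an $\cH$-submodule, generated by any one of its lines. We next use a supercuspidal representation of a larger Levi subgroup to find a distinguished line.

\begin{lemma}\label{lem:corner}
Some coset line contains a unit vector $\phi_0$ with $T_s\phi_0=-\phi_0$ for all simple reflections $s\in W$.
\end{lemma}

\begin{proof}
Take $x=x_0$ in Lemma~\ref{lem:induce}, so that $L=\prod\GL(V^{(j)})$ is a standard Levi subgroup. Let $\sigma'$ be any irreducible cuspidal representation of $\bar G$. By (S3), an extension of $\kappa\otimes\sigma'|_{J_x\cap L}$ induces a supercuspidal representation of $L$, and this is generic. So by Mackey theory there is $g_0\in L$ with
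\[
\Hom_{N^{g_0}\cap J_x\cap L}(\kappa\otimes\sigma',\psi^{g_0})\ne0.
\]
Let $U_L^-$ be the lower block unipotent radical for $L$. Multiplying $g_0$ by a central element of $L$, we make $\psi^{g_0}$ trivial on $U_L^-\cap J_x$. Since $\kappa\otimes\sigma'$ is trivial there too, we obtain $\Hom_{N^{g_0}\cap J_x}(\kappa\otimes\sigma',\psi^{g_0})\ne0$.

As $\sigma'$ is cuspidal, the character $\chi$ of Corollary~\ref{cor:reduce} is nondegenerate. Then \eqref{eq:local}, taken at $x_0$, shows that the functions of type $\tau$ supported on $Ng_0J_{x_0}$ form a line. This line is stable under $T_s$ for $s\in W$, because $s$ and $H_{y_0}$ lie in $J_{x_0}$. By Proposition~\ref{prop:rankone} the eigenvalue is $-1$.
\end{proof}

Let $Y^\lambda\in\cH$ be the adjoint of $X^\lambda$. For contracting $\lambda$ and any Whittaker function $\cW$ of type $\tau$, the value $(X^\lambda\cW)(\varpi^{-\mu_0})$ is a fixed positive multiple of $\cW(\varpi^{-\mu_0-\lambda})\circ\tilde\tau(\varpi^\lambda)$. Indeed, $e_{y_0}$ reduces to an average over $U^-\cap J$, which passes to the left of $\varpi^{-\mu_0}$ by the choice of $\mu_0$.

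By \eqref{eq:ground}, the double coset $N\varpi^{-\mu_0}J$ supports a nonzero function $\phi_\infty$. Taking adjoints in the previous paragraph shows that
\begin{equation}\label{eq:far}
Y^\lambda\phi_\infty\text{ spans the coset line of }N\varpi^{-\mu_0-\lambda}J\text{ for every contracting }\lambda.
\end{equation}

\begin{lemma}\label{lem:connected}
All coset lines are equivalent. Hence $\Gamma_{y_0}=\cH\phi_0$.
\end{lemma}

\begin{proof}
Let $\phi$ lie in a coset line not equivalent to that of $\phi_\infty$. By \eqref{eq:far}, every $T_w\phi$ vanishes at $\varpi^{-\mu}$ for $\mu$ deep. Fix $\nu\in\ZZ^r$, and take $w=\varpi^{\mu-\nu}$ and $y=\varpi^{-\mu}y_0$. The vanishing says that
\[
\int_{H_y}\theta_y(h)^{-1}\phi(h\varpi^{-\nu})\,dh=0.
\]
For $\mu$ deep this is a nonzero multiple of $\int_U\phi(u\varpi^{-\nu})\,du$. The integrand here has compact support, because $NU$ is closed in $G$.

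The function $m\mapsto\int_U\phi(um)\,du$ on $M$ transforms by $\psi$ on the left and by $\tau_M$ on the right. It is therefore supported on $(N\cap M)\tilde J_M$, and we have shown that it is zero.

Integration over $U$ identifies the Jacquet module $\Gamma_U$ with a twist of $\cInd_{N\cap M}^M\psi$ \cite[Theorem~2.2]{BH03}. (The double cosets $NwP$ other than the open one contribute nothing, since $wUw^{-1}$ then contains a simple root subgroup of $N$.) So $\phi$ has zero image in the Jacquet module, and $\phi=0$ by Lemma~\ref{lem:jacquet}.
\end{proof}

Let $D$ be the set of shortest representatives for $\tW/W$. For $d\in D$ put $\cB_d=q_d^{-1/2}T_d\phi_0$. Explicitly, with $dh$ the Haar probability measure,
\begin{equation}\label{eq:Bd}
\cB_d(g)=c(y_0,dy_0)^{1/2}\int_{H_{y_0}}\theta_{y_0}(h)^{-1}\,\phi_0(ghd)\circ\tilde\tau(d)^{-1}\,dh.
\end{equation}

\begin{theorem}\label{thm:structure}
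The $\cB_d$ form an orthonormal basis of $\Gamma_{y_0}$, and the lines they span are exactly the coset lines. Furthermore $\langle\cW_1(\z),\phi_0\rangle$ is a nonzero constant times a monomial in $\z$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:corner} and~\ref{lem:connected} and Bernstein's presentation, the $Y^\lambda\phi_0$ span $\Gamma_{y_0}$. Write $\phi_\infty=f(Y)\phi_0$ with $f$ a Laurent polynomial, and let $\bar f$ have the conjugate coefficients. By Proposition~\ref{prop:basis},
\[
\langle\cW_1(\z),\phi_\infty\rangle=\bar f(\z)\,\langle\cW_1(\z),\phi_0\rangle .
\]
By \eqref{eq:ground} the left side is a nonzero constant times $\z^{\mu_0}$. So $\bar f$ has no zeros, and $f(Y)$ is a constant times some $Y^\nu$. This proves the last assertion. Pairing with $\cW_1(\z)$ now shows that the $Y^\lambda\phi_0$ are independent. Thus $\Gamma_{y_0}$ is induced from the sign character of the finite Hecke algebra, and the $T_d\phi_0$ with $d\in D$ form a basis.

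Let $d=w_0s_1\cdots s_l$ be a reduced expression, where $w_0$ here denotes an element of length zero. Apply Proposition~\ref{prop:rankone} from right to left. We obtain operators $S_j\in\{T_{s_j},\,q_{s_j}T_{s_j}^{-1}\}$ such that each $S_j\cdots S_l\phi_0$ spans a coset line. Since $q_sT_s^{-1}=T_s-q_s+1$,
\[
\phi_d:=T_{w_0}S_1\cdots S_l\,\phi_0=T_d\phi_0+\sum_{\ell(d')<\ell(d)}c_{d'}T_{d'}\phi_0 .
\]
By triangularity the $\phi_d$ form a basis, so they span all the coset lines. In particular, $\phi_d$ is the only vector in any coset line with leading term $T_d\phi_0$. It is therefore independent of the choices made.

It remains to exclude the inverses. Let $\lambda$ be deep and let $d$ represent $\varpi^{\lambda+\nu}W$. Then $Y^\lambda\phi_\infty$ is proportional to $T_d\phi_0$, and it spans a coset line by \eqref{eq:far}. Hence $\phi_d=T_d\phi_0$. The character $\operatorname{sgn}(T_w)=(-1)^{\ell(w)}$ of $\cH$ gives a well-defined linear form $h\phi_0\mapsto\operatorname{sgn}(h)$. Applying it to the equality $\phi_d=T_d\phi_0$ gives
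\[
\prod_{j\,:\,S_j\ne T_{s_j}}q_{s_j}=1 .
\]
So $S_j=T_{s_j}$ for all $j$, for every reduced expression of this $d$. It follows that $\phi_{d'}=T_{d'}\phi_0$ whenever $d'\in D$ and $\ell(d)=\ell(dd'^{-1})+\ell(d')$.

Any given $d'\in D$ satisfies this condition when $\lambda$ is deep enough. Indeed, the points $y_0$, $d'^{-1}y_0$ and $d^{-1}y_0$ lie in the same Weyl chamber for $W$, and the last is far from all walls of that chamber. So every essential wall separating $y_0$ from $d'^{-1}y_0$ also separates it from $d^{-1}y_0$.

Finally, $T_{w_0}$ is unitary. If $\phi$ and $T_s\phi$ lie in different coset lines, then
\[
\|T_s\phi\|^2=\langle((q_s-1)T_s+q_s)\phi,\phi\rangle=q_s\|\phi\|^2 .
\]
Hence each $\cB_d$ has norm one.
\end{proof}

\section{The lattice model}\label{sec:lattice}

For $d\in D$ and $w\in W$, expand in $\cH$
\[
q_d^{-1/2}\,T_{d^{-1}}T_w^{-1}=\sum_{u\in W}T_u\,f_u(X),\qquad\text{and put}\qquad P_{d,w}(\z)=\sum_{u\in W}(-1)^{\ell(u)}f_u(\z).
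\]
This Laurent polynomial has real coefficients and depends only on the numbers $r_i$ and $q_i$. It is the product of the corresponding polynomials for the $k$ tensor factors of $\cH$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:basis}, Lemma~\ref{lem:corner} and Theorem~\ref{thm:structure},
\begin{equation}\label{eq:universal}
\langle\cW_w(\z),\cB_d\rangle=q_d^{-1/2}\langle T_{d^{-1}}T_w^{-1}\cW_1(\z),\phi_0\rangle=C\z^\mu P_{d,w}(\z),
\end{equation}
where $C\ne0$ and $\mu$ are independent of $d$, $w$ and $\z$. Since each $\cB_d$ is a unit vector spanning a coset line,
\[
\cW_w(\z;g)=\sum_{d\in D}\langle\cW_w(\z),\cB_d\rangle\,\cB_d(g).
\]

To identify $P_{d,w}$, we may treat one factor at a time. We apply \eqref{eq:universal} a second time, to the unramified principal series of $\GL_{r_i}$ over a local field with residue cardinality $q_i$. Take $\beta=0$, trivial characters of $\GL_1$, and $\psi_F$ with conductor the ring of integers. The Hecke algebra is then the $i$-th factor of $\cH$, and $J$ is the lower triangular Iwahori subgroup. In this case $c(wy_0,y_0)=q_w$, so \eqref{eq:Phiw} shows that our $\Phi_w$ is the standard basis vector of \cite{BBBG}.

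By \cite[Lemma~3.5 and Proposition~3.6]{BBBG}, the coset lines are supported on the double cosets $N\varpi^{-\lambda}w'J$, where $(\lambda,w')$ runs over the top boundary conditions. Theorem~\ref{thm:structure} thus gives a bijection $d\leftrightarrow(\lambda,w')$. By \cite[Theorem~7.2]{BBBG}, with $v=q_i^{-1}$,
\[
\delta_P^{1/2}(\varpi^{-\lambda})\,\cW_w(\z;\varpi^{-\lambda}w')=\z^{-\rho}Z(\mathfrak S_{\z,\lambda,w,w'}).
\]
The volume of $N\backslash N\varpi^{-\lambda}w'J$ is a fixed constant times $\delta_P(\varpi^{-\lambda})\,q_i^{\ell(w')}$. Comparing with \eqref{eq:universal} yields
\[
P_{d,w}(\z)=\epsilon_d\,C'\,\z^{\mu'}\,q_i^{\ell(w')/2}\,Z(\mathfrak S_{\z,\lambda,w,w'}).
\]
Here $C'>0$ and $\mu'$ are independent of $d$ and $w$, and $\epsilon_d$ is a constant of modulus one that depends only on $d$. Both polynomials have real coefficients, so $\epsilon_d=\pm1$.

Return to the general case and multiply these identities over $i$. We obtain a bijection $d\leftrightarrow\bb$ and signs $\epsilon_d$ such that $\langle\cW_w(\z),\epsilon_d\cB_d\rangle$ equals $Z_{\bb,w}(\z)$ times a fixed nonzero multiple of a monomial. Divide $\Omega_\z$ by this factor, and put $\cB_\bb=\epsilon_d\cB_d$.
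\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In the Iwahori case $\sum_w\Phi_w$ is the spherical vector, so $\sum_wZ(\mathfrak S_{\z,\lambda,w,w'})$ does not depend on $w'$. By the formula of \cite{Sh,CS}, in the form \cite[Theorem~4.7]{BBBG}, it equals $\z^\rho\prod_{a<b}(1-vz_b/z_a)\,s_\lambda(\z)$ for dominant $\lambda$. It vanishes for all other $\lambda$. Insert this in each factor of Theorem~\ref{thm:A}.
\end{proof}

Theorem~\ref{thm:A} holds also at the points $\z$ where $I(\z)$ is reducible, and so it applies to every irreducible generic representation.

\begin{corollary}\label{cor:all}
Let $\Pi$ be an irreducible generic representation of $G$, written as a quotient of some $I(\z)$. Then $\Hom_J(\tau,\Pi)\ne0$, and the Whittaker functions of type $\tau$ belonging to $\Pi$ are spanned by the functions $\sum_\bb Z_{\bb,w}(\z)\cB_\bb$ with $w\in W$. The right translates of their scalar components span the Whittaker model of $\Pi$.
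\end{corollary}

\begin{proof}
The representation $\Pi$ embeds in some $I(\z')$, so $\Pi_U$ contains $\tau_M$. Lemma~\ref{lem:jacquet} gives the first assertion. The map $\Hom_J(\tau,I(\z))\to\Hom_J(\tau,\Pi)$ is onto, and the Whittaker functional of $\Pi$ pulls back to a nonzero multiple of $\Omega_\z$. Now use Proposition~\ref{prop:basis}, Theorem~\ref{thm:A} and the irreducibility of $\Pi$.
\end{proof}

\begin{corollary}\label{cor:St}
Let $\Pi$ be a discrete series representation, so that $k=1$. Let $\deg:\tW\to\ZZ$ be the homomorphism that is trivial on $W$ and sends $\varpi^\lambda$ to $\sum\lambda_a$. Then $\Pi$ has a unique Whittaker function of type $\tau$ up to scalars. For some $\zeta\in\CC^\times$ it is
\[
\sum_{d\in D}\zeta^{\deg d}\,\bigl(-q_1^{-1/2}\bigr)^{\ell(d)}\,\cB_d .
\]
\end{corollary}

\begin{proof}
The Jacquet module $\Pi_U$ is irreducible \cite{Ze}. By Lemma~\ref{lem:jacquet} and (S3), the space $\Hom_J(\tau,\Pi)$ is a line, so $\cH$ acts on the corresponding function $\cW\neq0$ by a character. Since $\Gamma_{y_0}=\cH\phi_0$, we have $\langle\cW,\phi_0\rangle\ne0$. Hence $T_s$ acts by $-1$ for the simple reflections in $W$, and by conjugacy for all simple reflections. The character is therefore $T_w\mapsto(-1)^{\ell(w)}\zeta^{-\deg w}$ for some $\zeta$. The coefficient of $\cB_d$ in $\cW$ is $q_d^{-1/2}\langle T_{d^{-1}}\cW,\phi_0\rangle$, which gives the formula.
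\end{proof}

\end{document}
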